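\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\MH}{\mathit{MH}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{A short proof of the approximation bound for bamboo gardens with balanced growth rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Trimming bamboos in blocks}
\authorrunning{}
\institute{}
\maketitle

\begin{abstract}
In a garden, $n$ bamboos grow at daily rates $h_1\ge\dots\ge h_n$ with sum $H$, and one bamboo a day is cut to the ground. The discrete {\sl Bamboo Garden Trimming Problem} (BGT) asks for a perpetual schedule of cuts which minimizes the greatest height ever reached. G\k{a}sieniec {\it et al.} showed that height $(1+3\sqrt{h_1/H})H$ can be achieved efficiently, and deduced a conjecture of Chan and Chin on the Pinwheel problem.

\smallskip
We give a short, self-contained proof, with $2$ in place of $3$. The sorted list of bamboos is split into blocks of equal size, the blocks are served by earliest deadline, and the bamboos within a block take turns. No growth rate or frequency has to be rounded to a special form.

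\smallskip
Blocks of unequal sizes give two further results: a second short proof, which cuts each bamboo at exactly regular intervals, and the ratio $1+6(h_1/H)^{2/3}$, which answers a question of the same authors.

\smallskip
\noindent
{\bf Key Words:} Bamboo Garden Trimming, Pinwheel scheduling, Earliest deadline first, Approximation algorithms
\end{abstract}

\section{Introduction}

We study the discrete {\sl Bamboo Garden Trimming (BGT) Problem}, a model of servicing machines which need attention with different frequencies. An instance $I$ consists of bamboos $b_1,\dots,b_n$ with growth rates $h_1\ge\dots\ge h_n>0$, and we write $H=h_1+\dots+h_n$. All heights are zero at time $0$. On each \emph{day}, that is, at each time $t=1,2,\dots$, a schedule $\cS$ cuts one bamboo back to zero. The \emph{height} $\MH(\cS)$ of the schedule is the supremum of the heights which occur, and $\OPT(I)$ is the infimum of $\MH(\cS)$ over all schedules.

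A schedule of height $M$ cuts $b_i$ at least $Th_i/M-1$ times in the first $T$ days. Hence $T\ge TH/M-n$ for all $T$, which gives $\OPT(I)\ge H$. A schedule of height at most $\rho H$ is therefore a $\rho$-approximation.

The main theorem of G\k{a}sieniec {\it et al.}~\cite[Theorem~1]{GJK} gives an algorithm which, for every instance, computes a schedule $\cS$ with
\begin{equation}\label{eq:source}
\MH(\cS)\le\bigl(1+3\sqrt{h_1/H}\bigr)H .
\end{equation}
It takes $O(n\log n)$ preprocessing time and then $O(\log n)$ time per day~\cite[Theorem~2]{GJK}. Our aim is to obtain these guarantees with a simpler algorithm and a simpler proof. As in~\cite{GJK}, operations on real numbers, including roots, logarithms and rounding, have unit cost.

\subsection*{The context and earlier work}

An instance of the \emph{Pinwheel} problem~\cite{HMR} is a list of positive integer \emph{frequencies} $f_1\le\dots\le f_n$, and its \emph{density} is $D=\sum_i 1/f_i$. It is \emph{feasible} if some infinite sequence contains each index $i$ among any $f_i$ consecutive terms. Such a sequence is the same thing as a schedule of height at most $1$ for the rates $h_i=1/f_i$. Kawamura~\cite{Kaw} proved that $D\le 5/6$ always suffices. Bound~\eqref{eq:source} shows that $D\le 1-3/\sqrt{f_1}$ suffices, so the density threshold tends to $1$ as $f_1$ grows, as conjectured by Chan and Chin~\cite{CC}.

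The proof of~\eqref{eq:source} in~\cite{GJK} transforms the input into a Pinwheel instance whose frequencies are powers of two. It rounds the frequencies to a grid, combines equal ones by two different rules, and pushes the leftovers down through the grid. The resulting loss of density is bounded by harmonic sums and by locating the roots of a quadratic in two cases.

Kawamura, Kobayashi and Kusano~\cite{KKK} improved the threshold to $1-(1+\ln2)/\sqrt{f_1}-O(1/f_1)$, whose leading constant is better than that of our Corollary~\ref{cor:pin}. We have not seen their proof, and take the statement from Mishra {\it et al.}~\cite{MRK}, who report it as the best known. Ratios tending to $1$ as the largest share tends to $0$ had also appeared in work on perfectly periodic schedules~\cite{BNP,BrNP}. For approximating $\OPT(I)$, as opposed to bounding it in terms of $H$, there is now the approximation scheme of Kleinberg and Mishra~\cite{KM}.

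Both ingredients of our proof are classical. The first is the earliest-deadline rule of Liu and Layland~\cite{LL}, closely related to quota apportionment~\cite{BY} and chairman assignment~\cite{Tij}. Kuszmaul~\cite{Kus} obtained height $2H$ from a deadline rule, and Mendoza-Cadena {\it et al.}~\cite{MMNS} noted that chairman assignment gives the same bound. This is essentially our argument with blocks of size one. The closest precedent for larger blocks is the use of proportionally fair schedules by Baruah and Lin~\cite{BL}, which gives the threshold $5/6$ when every frequency occurs at least five times (see~\cite{Kaw}). The second ingredient is linear grouping, introduced for bin packing by Fernandez de la Vega and Lueker~\cite{FL}. Our contribution is to combine the two. Grouping lets us treat \emph{every} instance as one with high multiplicities, at a cost which does not depend on $n$ or on the spread of the rates.

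\subsection*{Structure of the paper and its contributions}

Section~\ref{sec:edf} proves the one fact about deadlines which we need. Section~\ref{sec:main} derives~\eqref{eq:source} from it, with constant $2$ and with the same running time. These two sections are the whole proof, and they rely on no outside result. The saving comes from letting each cut move within a short window of time. The schedule in~\cite{GJK} cuts each bamboo at exactly regular intervals, and most of the work there goes into arranging the divisibility which this requires.

Section~\ref{sec:unequal} contains two supplements. The first shows that exact regularity also has a short proof, with constant $\sqrt8<3$. The second improves the ratio to $1+6(h_1/H)^{2/3}$. The conclusion of~\cite{GJK} asks whether $1+o(\sqrt{h_1/H})$ is attainable, and we know of no earlier answer.

\section{Scheduling by earliest deadline}\label{sec:edf}

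Let $\ell_1,\dots,\ell_r$ be positive reals with $\sum_j 1/\ell_j=1$. For $k\ge1$, the $k$-th \emph{window} of index $j$ is the interval $((k-1)\ell_j,\,k\ell_j]$, and its right end is its \emph{deadline}. On each day we serve one window, by the following rule.

\medskip\noindent
{\bf The deadline rule.} On day $t$, among the unserved windows with left end less than $t$, serve one with the earliest deadline.

\medskip\noindent
There is always a candidate, since $\sum_j\lceil t/\ell_j\rceil\ge t$ windows have left end less than~$t$. We include the standard argument that no deadline is missed.

\begin{lemma}\label{l:edf}
Every window is served on a day which lies in that window.
\end{lemma}

\begin{proof}
No window is served too early. Suppose that a window with deadline $d$ has not been served by day $T=\lfloor d\rfloor$. Let $t\le T$ be the last day on which a window with deadline greater than $d$ was served, or $t=0$ if there is no such day. The missed window and the $T-t$ windows served on days $t+1,\dots,T$ have deadlines at most $d$. Their left ends are at least $t$, for otherwise the rule would have preferred one of them on day $t$. So $(t,d]$ contains at least $T-t+1>d-t$ windows. But it has room for at most $(d-t)/\ell_j$ windows of each index $j$, hence for at most $d-t$ in total, a contradiction.
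\qed
\end{proof}

\section{A $(1+2\sqrt{h_1/H})$-approximation algorithm}\label{sec:main}

A bamboo which is cut once in every window may wait for almost two windows, twice its average wait. If $g$ bamboos take turns in one sequence of windows, then each waits for at most $g+1$ windows instead of the average $g$. The loss is now only about $H/g$ in height. Treating each group of $g$ neighbours in the sorted list as equally fast costs about $gh_1$, and we choose $g$ to balance these two terms.

\medskip\noindent
{\bf The Block Algorithm}\\[3pt]
{\bf Input}: growth rates $h_1\ge\dots\ge h_n>0$.\\
{\bf Output}: a perpetual schedule, generated day by day.

\begin{enumerate}
\item Let $g=\lceil\sqrt{H/h_1}\,\rceil$. Split $b_1,\dots,b_n$ into consecutive blocks $B_1,\dots,B_r$ of $g$ bamboos each, the last possibly shorter. Let $w_j$ be the first, and so the largest, rate in $B_j$, and let $W=w_1+\dots+w_r$.
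\item Run the deadline rule with $\ell_j=W/w_j$. Whenever it serves a window of index~$j$, cut the next bamboo of $B_j$ in cyclic order.
\end{enumerate}

\begin{theorem}\label{th:main}
For every instance, the schedule of the Block Algorithm has height at most $H+2\sqrt{h_1H}$. It is therefore a $(1+2\sqrt{h_1/H})$-approximation.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:edf}, a bamboo of $B_j$ is first cut within the first $g$ windows of index $j$, and after a cut in window $k$ it is cut again by the end of window $k+g$. It waits at most $(g+1)W/w_j$ days and grows at rate at most $w_j$, so its height never exceeds $(g+1)W$.

For $j\ge2$, the rate $w_j=h_{(j-1)g+1}$ is the smallest in the run of $g$ consecutive rates which ends with it. These runs are disjoint and omit $h_1$, so $g(W-h_1)\le H-h_1$. With $x=\sqrt{H/h_1}$ we get
\[
(g+1)W\;\le\;(g+1)\Bigl(h_1+\frac{H-h_1}{g}\Bigr)
\;=\;H+\frac{g^2+x^2-1}{g}\,h_1\;\le\;H+2xh_1 ,
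\]
where the last step is $(g-x)^2\le1$. Finally, $xh_1=\sqrt{h_1H}$.
\qed
\end{proof}

\begin{corollary}\label{cor:pin}
A Pinwheel instance is feasible whenever $D\le1-2/\sqrt{f_1}$.
\end{corollary}

\begin{proof}
For the rates $1/f_i$, the height is at most $D+2\sqrt{D/f_1}\le1$.
\qed
\end{proof}

\begin{theorem}\label{th:time}
The Block Algorithm needs $O(n\log n)$ preprocessing time and $O(\log n)$ worst-case time per day.
\end{theorem}

\begin{proof}
Keep the first unserved window of each index in a balanced search tree ordered by left ends, and store at each node the earliest deadline in its subtree. Each day takes one minimum query over the left ends less than $t$, one deletion, one insertion, and one move of a cyclic pointer in the chosen block.
\qed
\end{proof}

\section{Blocks of unequal sizes}\label{sec:unequal}

In this section we form the blocks from left to right. On seeing the first rate $w_j$ of $B_j$ we choose an integer $s_j\ge1$, and $B_j$ takes the next $s_j$ bamboos, or all remaining ones if there are fewer. The grouping estimate extends as follows.

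\begin{lemma}\label{l:group}
If $s_j\le s$ for all $j$, then $\sum_{j=1}^r s_jw_j\le H+(s-1)h_1$.
\end{lemma}

\begin{proof}
Put $w_{r+1}=0$ and let $H_j$ be the sum of the rates in $B_j$. Then $H_j\ge w_j+(s_j-1)w_{j+1}$, so $s_jw_j\le H_j+(s-1)(w_j-w_{j+1})$. Sum over $j$.
\qed
\end{proof}

\subsection{Schedules with exact periods}

The algorithm of~\cite{GJK} describes its schedule by integer pairs $(p_i,q_i)$, where $b_i$ is cut on the days $p_i+kq_i$, $k\ge0$. The next theorem is a second proof of~\eqref{eq:source} which retains this format and does not use Sections~\ref{sec:edf} and~\ref{sec:main}. It follows~\cite{GJK} in reducing to the powers-of-two scheduler of~\cite{HMR}, but the reduction is now a single pass.

\begin{theorem}\label{th:periodic}
In $O(n\log n)$ time one can compute pairs $(p_i,q_i)$, $1\le p_i\le q_i$, whose progressions partition the days and which satisfy $q_ih_i\le H+\sqrt{8h_1H}$.
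\end{theorem}

\begin{proof}
Let $y=\sqrt{H/(2h_1)}$, $g=\lceil y\rceil$ and $M=(1+1/g)(H+(2g-2)h_1)$. Since $(g-y)^2\le1$,
\[
M=H+\frac{g^2+y^2-1}{g}\,2h_1\le H+4yh_1=H+\sqrt{8h_1H}.
\]
As $M\ge gh_1\ge gw_j$, there is $P_j\in\{1,2,4,\dots\}$ with $g\le M/(P_jw_j)<2g$. Choose $s_j=\lfloor M/(P_jw_j)\rfloor$. Then $M/P_j<(s_j+1)w_j\le(1+1/g)s_jw_j$, and Lemma~\ref{l:group} with $s=2g-1$ gives $\sum_j1/P_j\le1$.

For any $r$ powers of two with $\sum_j1/P_j\le1$, the days can be partitioned into $r$ progressions such that the $j$-th one, $(p,q)$, has $p\le q\le P_j$. For $r=1$ take $(1,1)$. Otherwise let $P\le P'$ be the two largest powers. Without the term $1/P'$, the sum of reciprocals is a positive multiple of $1/P$ less than $1$. So $P\ge2$, and replacing $P$ and $P'$ by the single power $P/2$ keeps the sum at most $1$. By induction $P/2$ receives a progression $(p,q)$, which we split into $(p,2q)$ and $(p+q,2q)$.

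If $B_j$ has $c\le s_j$ bamboos and receives $(p,q)$, give its bamboos the progressions $(p+aq,\,cq)$, $0\le a<c$. Each of them has $q_ih_i\le s_jP_jw_j\le M$. With a heap the recursion takes $O(r\log r)$ time, and everything else takes linear time.
\qed
\end{proof}

\subsection{A $(1+6(h_1/H)^{2/3})$-approximation algorithm}

Blocks with nearly equal products $s_jw_j$ can themselves take turns in one sequence of windows. The extra window of waiting is then paid for once for all of them. We choose the sizes so that many products are nearly equal.

\begin{theorem}\label{th:twothirds}
For every instance, a schedule of height at most $\bigl(1+6(h_1/H)^{2/3}\bigr)H$ can be generated within the time bounds of Theorem~\ref{th:time}.
\end{theorem}

\begin{proof}
Let $x=(H/h_1)^{1/3}$ and $g=\lfloor x\rfloor\ge1$. Given $w_j$, take $u_j\in\{h_1,h_1/2,h_1/4,\dots\}$ with $u_j/2<w_j\le u_j$, and choose $s_j=\lceil gu_j/w_j\rceil\le2g$. Then $gu_j\le s_jw_j<(g+1)u_j$. Let $v_j$ be the least of the $g$ numbers $(g+a/g)u_j$, $a=1,\dots,g$, which is at least $s_jw_j$. Thus
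\[
s_jw_j\le v_j\le s_jw_j+u_j/g\le(1+g^{-2})s_jw_j .
\]
Blocks with the same pair $(u_j,v_j)=(u,v)$ form a \emph{class}. Give a class $C$ of $N\ge1$ blocks the weight $z_C=Nv+u$, and let $Z=\sum_C z_C$. Each value of $u$ occurs in at most $g$ classes, and these values sum to at most $2h_1$. By Lemma~\ref{l:group} and $2g-1\le g^2$,
\[
Z\le(1+g^{-2})\bigl(H+(2g-1)h_1\bigr)+2gh_1\le H+H/g^2+4gh_1 .
\]

Run the deadline rule on the classes, with $\ell_C=Z/z_C$. A class passes its turns to its blocks in cyclic order, and a block passes its turns to its bamboos in cyclic order. A bamboo of a block $B_j$ in $C$ is then cut at least once in any $Ns_j$ consecutive turns of $C$. By Lemma~\ref{l:edf}, its height is at most
\[
(Ns_j+1)\,\ell_C\,w_j\le(Nv+u)\,\ell_C=Z .
\]

With $\tau=g/x\in[1/2,1]$ we have $H/g^2+4gh_1=(\tau^{-2}+4\tau)\,xh_1$. The factor $\tau^{-2}+4\tau$ is convex and equals $6$ and $5$ at the ends of this interval. Hence $Z\le H+6xh_1=\bigl(1+6(h_1/H)^{2/3}\bigr)H$. The classes are found by sorting, and the deadline rule is implemented as in Theorem~\ref{th:time}.
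\qed
\end{proof}

\begin{corollary}\label{cor:pin2}
A Pinwheel instance is feasible whenever $D\le1-6f_1^{-2/3}$.
\end{corollary}

\begin{proof}
For the rates $1/f_i$, the height is at most $D+6D^{1/3}f_1^{-2/3}\le1$.
\qed
\end{proof}

\section{Conclusions and open questions}

The ratio $1+O(\sqrt{h_1/H})$ follows from taking turns inside blocks and serving the blocks by earliest deadline. A second level of taking turns raises the exponent from $1/2$ to $2/3$. We leave open whether the ratio $1+O(h_1/H)$ is attainable, which is the stronger question asked in~\cite{GJK}. Schedules of this quality would exist under Kawamura's conjecture~\cite{Kaw} that $D\le1-(f_1-1)/(f_1(f_1+1))$ guarantees feasibility. We also do not know whether the exponent $2/3$ can be achieved with exact periods.

\end{document}
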